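\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Connecting Calabi--Yau varieties]{Connecting Calabi--Yau varieties by reduced flat deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that any two projective Calabi--Yau manifolds of the same dimension $n\geq 3$ are joined by flat projective deformations in which every fiber is reduced and Gorenstein, has trivial dualizing sheaf, and satisfies $H^i(\cO)=0$ for $0<i<n$. The fibers may be reducible, but no contraction, resolution or flop is used. Two polarized families over connected bases always suffice, and one suffices when the Hilbert polynomials agree. The main tool is a monodromy argument which breaks a limit of the section ring into pieces, almost all of bounded size.
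\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{Reid}, Reid asked whether the many families of Calabi--Yau threefolds might belong to a single moduli space. He suggested passing between them by conifold transitions, each consisting of a birational contraction and a smoothing. Green and H\"ubsch connected the complete intersections in products of projective spaces in this way \cite{GH}; see also \cite{Wang}.

A contraction is not a deformation, so there is also a literal version of the connectedness problem: can any two Calabi--Yau manifolds be joined by \emph{flat families} of possibly singular Calabi--Yau varieties? Gross found different families of Calabi--Yau threefolds with a common singular member \cite{Gross}. Lee and Oguiso joined certain rigid, non-homeomorphic Calabi--Yau threefolds by a flat deformation \cite{LO}. They observed that two Calabi--Yau threefolds occur in one polarized family over a connected base exactly when they have polarizations with the same Hilbert polynomial \cite[Theorem 0.3]{LO}. Their families come from Hartshorne's connectedness theorem \cite{Hartshorne}, so the intermediate fibers need not be reduced, equidimensional, or Calabi--Yau in any sense.

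In this paper we solve the flat connectedness problem for the following class.

\begin{defn}\label{D:CY}
A \emph{Calabi--Yau variety} of dimension $n$ is a reduced projective Gorenstein scheme $X$ over $\CC$, of pure dimension $n$, such that
\[
\omega_X\cong\cO_X,\qquad H^0(X,\cO_X)=\CC,\qquad H^i(X,\cO_X)=0\quad(0<i<n).
\]
It need not be irreducible or normal. A \emph{polarized Calabi--Yau family} is a flat projective morphism, together with a relatively ample line bundle, whose closed fibers are all Calabi--Yau varieties.
\end{defn}

\begin{theorem}\label{T:main}
Let $X$ and $X'$ be Calabi--Yau varieties of the same dimension $n\geq3$.
\begin{enumerate}
\item Suppose that $H$ and $H'$ are ample line bundles on $X$ and $X'$ with the same Hilbert polynomial. Then, for some $r>0$, the pairs $(X,H^r)$ and $(X',H'^r)$ are fibers of one polarized Calabi--Yau family over a connected base.
\item In general, there are a Calabi--Yau variety $Z$ and two polarized Calabi--Yau families over connected bases, the first containing $X$ and $Z$, and the second containing $Z$ and $X'$.
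\end{enumerate}
\end{theorem}

There is no hypothesis on the fundamental group or on the Hodge numbers. For instance, every rigid Calabi--Yau threefold is joined to the quintic. The number of families in (2) cannot be lowered. The quintic and the intersection of two cubics both have Picard number one, and $(c_2\cdot H)^3/H^3$ equals $25000$ for the first and $17496$ for the second, so they have no Hilbert polynomial in common.

The proof has four steps.
\begin{enumerate}
\item Specialize $X$ isotrivially to a \emph{book}, a union of rational $n$-folds glued along a common $\PP^{n-1}$. Books are described by linear algebra data, which we call \emph{systems}.
\item Show that a large enough supply of \emph{standard} systems can absorb any given system.
\item Choose the specialization in (1) so that its system splits into small summands, some of which deform to standard ones. These absorb the others one at a time.
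\item Construct a variety $Z$ with two polarizations having prescribed Hilbert polynomials.
\end{enumerate}

\begin{remark}
Books are in general not semi-log canonical. Theorem \ref{T:main} does not imply Reid's conjecture on conifold transitions, and we do not know whether it holds with irreducible or normal fibers. Most of our work goes into keeping the fibers reduced. Hoyois, Jelisiejew, Nardin and Yakerson \cite{HJNY} simplify finite Gorenstein algebras by degenerating their multiplication to a bilinear form, but such a degeneration makes every fiber of a finite cover non-reduced.
\end{remark}

We first describe the two main ideas informally, in the case of threefolds.

\subsection*{Books}
Let $H$ be a sufficiently ample line bundle on a Calabi--Yau threefold $X$, and let three sections of $H$ meet transversally in $d$ points. The residue theorem gives a relation $\sum_p\lambda_pf(p)^3=0$ for all $f\in H^0(X,H)$, with every $\lambda_p\neq0$. So the vectors $(\lambda_p^{1/3}f(p))_p$ form a linear subspace of the Fermat cubic in $\CC^d$. Conversely, every linear subspace of the Fermat cubic determines a reduced Calabi--Yau threefold, its book. We therefore have a \emph{projective} parameter space in which to take limits without losing reducedness.

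\subsection*{Splitting by monodromy}
The Fermat cubic has a finite automorphism group, so there is no torus with which to simplify a subspace. Suppose, however, that two of the $d$ points collide, at distance $\sigma$. Their residues have simple poles in $\sigma$. When $\sigma$ circles the origin, the two corresponding coordinates are multiplied by a cube root of unity and the others are unchanged. The limiting subspace is unique, so it is fixed by this monodromy. It is therefore the direct sum of a subspace of $\CC^2$ and a subspace of $\CC^{d-2}$. With many independent collisions we obtain many summands, without having to compute the limit.

\subsection*{Roadmap}
Section \ref{S:books} introduces books and specializes a Calabi--Yau variety to a book. Section \ref{S:systems} studies systems; its main result is Proposition \ref{P:bootstrap}, a criterion for a system to deform to a standard one. Section \ref{S:splitting} contains the monodromy argument. Section \ref{S:two} constructs $Z$, and Section \ref{S:proof} proves Theorem \ref{T:main}.

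\subsection*{Conventions}
We work over $\CC$, and bases of families are of finite type. We fix $n\geq3$ and let $\ell$ be the largest integer smaller than $n/2$. We write $(X,H)\approx(X',H')$ if the two pairs are joined by a finite chain of polarized Calabi--Yau families over connected bases, consecutive families having a polarized fiber in common. For a finite set $\Gamma$, we write $\CC^\Gamma$ for the algebra of functions on $\Gamma$ and $e_p$ for the indicator function of $p\in\Gamma$.

\section{Books}\label{S:books}

In this section we attach Calabi--Yau varieties to certain graded curve singularities. The duality below is the Cayley--Bacharach description of arithmetically Gorenstein sets of points \cite{DGO,EP}, except that we do not ask for generation in degree one. Dropping that condition makes the parameter space projective, as for Ishii's spaces of subrings \cite{Ishii}.

A \emph{weighted set} is a finite set $\Gamma$ with a vector $\lambda\in(\CC^*)^\Gamma$. For $f\in\CC^\Gamma$ put $\tr(f)=\sum_p\lambda_pf(p)$. Orthogonal complements are taken for the nondegenerate form $\tr(fg)$.

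\begin{defn}
A \emph{book algebra} on $(\Gamma,\lambda)$ is a graded subalgebra $A=\bigoplus_{j}A_jt^j$ of $\CC^\Gamma[t]$ such that $A_0=\CC$ and
\[
A_{n-j}=A_j^\perp\qquad\text{for all }j\in\ZZ .
\]
Here $A_j=0$ for $j<0$, so $A_j=\CC^\Gamma$ for $j>n$. The associated \emph{book} is
\[
X_A=\Proj A[y_1,\dots,y_n],\qquad\deg y_i=1,
\]
which we always equip with the sheaf $\cO(1)$.
\end{defn}

\begin{lemma}\label{L:book}
The book $X_A$ is a Calabi--Yau variety of dimension $n$, and $\cO(1)$ is an ample line bundle.
\end{lemma}

\begin{proof}
The ring $A$ is reduced of dimension one, with normalization $\CC^\Gamma[t]$. Its canonical module consists of the forms $\eta\in\CC^\Gamma[t^{\pm1}]dt$ such that the residues of $a\eta$ at the points $t=0$ sum to zero for all $a\in A$ \cite[\S5.2]{Conrad}. The form $ft^j\lambda\,dt/t^{n+1}$ has this property exactly when $f\in A_{n-j}^\perp=A_j$. Hence $\omega_A\cong A(n)$. It follows that $R=A[y_1,\dots,y_n]$ is a reduced Gorenstein ring of dimension $n+1$, with $\omega_R\cong R$ as graded modules.

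The open sets $D_+(y_i)$ and $D_+(e_pt^{n+1})$ cover $X_A$, and each of the corresponding localizations of $R$ has a unit of degree one. So $\cO(1)$ is an ample line bundle, and $X_A$ is reduced and Gorenstein with $\omega_{X_A}=\widetilde{\omega_R}\cong\cO_{X_A}$. Since $R$ has depth $n+1$, we have $H^0(\cO_{X_A})=R_0=\CC$ and $H^i(\cO_{X_A})=0$ for $0<i<n$.
\end{proof}

Fix $\Gamma$ and the numbers $\dim A_j$. The pairs $(\lambda,A)$ form a closed subset of the product of $(\CC^*)^\Gamma$ with finitely many Grassmannians. The construction of $X_A$ gives a polarized Calabi--Yau family over this set; it is flat because the graded pieces are vector bundles. Thus $X_A\approx X_{A'}$ whenever $A$ and $A'$ lie in the same connected component.

The \emph{rescaling} by $\rho\in(\CC^*)^\Gamma$ is the operation
\begin{equation}\label{E:rescale}
(\lambda,A_j)\longmapsto(\rho^{-n}\lambda,\rho^jA_j).
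\end{equation}
It does not change the isomorphism class of $A$, and it can be used to arrange $\lambda=1$. The book algebras with $\lambda=1$ form a projective scheme.

Call a line bundle $H$ on a Calabi--Yau variety $X$ \emph{sufficiently ample} if it is very ample and $H^i(X,H^j)=0$ for all $i,j>0$. Serre duality and Definition \ref{D:CY} then give $H^i(X,H^j)=0$ for $0<i<n$ and all $j\in\ZZ$. So the section ring $\bigoplus_jH^0(X,H^j)$ is Cohen--Macaulay. The next result is an iterated form of the classical degeneration to the cone over a hyperplane section; see \cite{Pinkham}.

\begin{prop}\label{P:cone}
Let $H$ be sufficiently ample on a Calabi--Yau variety $X$, and let $\Omega$ generate $\omega_X$. Suppose that $s_1,\dots,s_n\in H^0(X,H)$ cut out a reduced finite scheme $\Gamma$, and that $s_0\in H^0(X,H)$ has no zero on $\Gamma$. Put
\begin{equation}\label{E:residue}
\lambda_p=\frac{\Omega}{d(s_1/s_0)\wedge\dots\wedge d(s_n/s_0)}(p),\qquad
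A_j=\bigl\{(f/s_0^j)|_\Gamma : f\in H^0(X,H^j)\bigr\}.
\end{equation}
Then $A$ is a book algebra on $(\Gamma,\lambda)$, and $(X,H)\approx X_A$.
\end{prop}

\begin{proof}
The functions $s_i/s_0$ generate the maximal ideal at each $p\in\Gamma$. So $X$ is smooth at $p$ and $\lambda_p\in\CC^*$. By the vanishing of intermediate cohomology, the Koszul resolution of $\cO_\Gamma$ gives an exact sequence
\[
H^0(X,H^j)\to H^0(\Gamma,H^j)\to H^n(X,H^{j-n})=H^0(X,H^{n-j})^\vee .
\]
Up to sign, the second map is the residue pairing $(f,g)\mapsto\sum_p\operatorname{Res}_p\bigl(fg\,\Omega/s_1\cdots s_n\bigr)$. In the trivialization by $s_0$ this pairing is $\tr(fg)$. Hence $A_j=A_{n-j}^\perp$.

Let $R$ be the section ring. The quotient $R/(s_1,\dots,s_n)$ is Cohen--Macaulay of dimension one, so it embeds in $\bigoplus_jH^0(\Gamma,H^j)$ and is isomorphic to $A$. Now consider
\[
\Proj R[\tau][y_1,\dots,y_n]/(s_1-\tau y_1,\dots,s_n-\tau y_n)\longrightarrow\Spec\CC[\tau].
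\]
The graded ring of a fiber is $R$ for $\tau\neq0$ and $A[y_1,\dots,y_n]$ for $\tau=0$. These have the same Hilbert function because the $s_i$ form a regular sequence, so the family is flat. The elements of degree one have no common zero, so $\cO(1)$ is invertible.
\end{proof}

\section{Systems}\label{S:systems}

A book algebra is nearly determined by its pieces of degree less than $n/2$. In this section we study these pieces by themselves. Their advantage is that they admit direct sums, which play the role of connected sums of Gorenstein rings \cite{AAM}.

\subsection{Standard systems}

\begin{defn}
A \emph{system} $D$ on a weighted set $(\Gamma,\lambda)$ is a sequence of subspaces $D_1,\dots,D_\ell$ of $\CC^\Gamma$ such that:
\begin{enumerate}
\item[(S1)] $D_iD_j\subseteq D_{i+j}$ whenever $i+j\leq\ell$;
\item[(S2)] $\tr(f_1\cdots f_r)=0$ whenever $f_i\in D_{j_i}$ and $j_1+\dots+j_r=n$.
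\end{enumerate}
Its \emph{size} is $|D|=|\Gamma|$. Its \emph{type} is the vector $c(D)=(c_0,\dots,c_\ell)$ given by
\[
c_0=|\Gamma|-2\dim D_\ell,\qquad c_1=\dim D_1,\qquad c_j=\dim D_j-\dim D_{j-1}\quad(j\geq2).
\]
\end{defn}

The entries of $c(D)$ may be negative, and they have absolute value at most $|D|$. If $A$ is a book algebra, then $A_1,\dots,A_\ell$ is a system, because $A_n=1^\perp$.

Systems on $\Gamma$ with given dimensions and variable weights form a closed subset of the product of $(\CC^*)^\Gamma$ with Grassmannians. We write $D\sim D'$ if, after some identification of the underlying sets, $D$ and $D'$ lie in the same connected component. This equivalence relation preserves the type. It contains the rescalings \eqref{E:rescale}, since the torus is connected.

The direct sum $D\oplus D'$ is a system on the disjoint union of the weighted sets. Direct sums respect $\sim$, and the type is additive. Conversely, if every $D_j$ splits along a partition of $\Gamma$, then the summands are systems.

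\begin{example}[Doubles]
Let $B_1,\dots,B_\ell\subseteq\CC^\Delta$ satisfy (S1) only. Give the set $\Delta\sqcup\Delta$ weights $(\lambda,-\lambda)$, for any $\lambda\in(\CC^*)^\Delta$. The diagonal subspaces $\{(f,f):f\in B_j\}$ form a system, the \emph{double} of $B$. Its equivalence class does not depend on $\lambda$, and it is unchanged when $B$ varies in a connected family satisfying (S1).
\end{example}

\begin{example}[Standard systems]
Let $S_0$ be the zero system on one point. For $1\leq j\leq\ell$, let $S_j$ be the double of the sequence on one point given by $B_i=0$ for $i<j$ and $B_i=\CC$ for $i\geq j$. For $c\in\ZZ_{\geq0}^{\ell+1}$, the \emph{standard system}
\[
S(c)=S_0^{\oplus c_0}\oplus\dots\oplus S_\ell^{\oplus c_\ell}
\]
has type $c$.
\end{example}

\begin{example}\label{E:Q}
Let $\Gamma\subset\CC$ be the set of roots of a monic polynomial $g$ of degree $n$ with distinct roots. Put $\lambda_p=1/g'(p)$, and let $D_j$ consist of the polynomials of degree less than $j$. This is a system, since $\sum_pf(p)/g'(p)=0$ for $\deg f\leq n-2$. We write $Q$ for the system obtained from $g=z^n-1$. Its weights are $\lambda_\zeta=\zeta/n$ for $\zeta\in\mu_n$.
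\end{example}

\begin{lemma}\label{L:Q}
We have $Q\sim S(n-2\ell,1,\dots,1)$.
\end{lemma}

\begin{proof}
The systems of Example \ref{E:Q} form a connected family. Take as roots $z_b$ and $z_b+\epsilon^n$ for $1\leq b\leq\ell$, together with $n-2\ell$ further fixed points. Multiply all weights by $\epsilon^n$, and then rescale by $\epsilon$ at each of the further points. As $\epsilon\to0$ all weights have nonzero finite limits, which are opposite on each pair. A polynomial of degree less than $\ell$ is determined by its values at $z_1,\dots,z_\ell$. So the limit is the sum of $S_0^{\oplus(n-2\ell)}$ and the double of $B$, where $B_j\subseteq\CC^\ell$ consists of the values of the polynomials of degree less than $j$.

All Pl\"ucker coordinates of $B_j$ are nonzero Vandermonde determinants. Hence, for $\rho=(\epsilon,\epsilon^2,\dots,\epsilon^\ell)$, the subspace $\rho^jB_j$ tends to $\langle e_1,\dots,e_j\rangle$ as $\epsilon\to 0$. The double of this limit is $S_1\oplus\dots\oplus S_\ell$.
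\end{proof}

\subsection{Absorption}

\begin{lemma}\label{L:absorb}
If every entry of $c$ is at least $|D|$, then $S(c)\oplus D\sim S(c+c(D))$.
\end{lemma}

\begin{proof}
Let $D$ be a system on $(\Gamma,\lambda)$, and put $d=|D|$. On $\Gamma\sqcup\Gamma$ with weights $(\lambda,-\lambda)$, the subspaces
\[
\{(f,\epsilon^jf):f\in D_j\}
\]
form a system for every $\epsilon\in\CC$. Comparing $\epsilon=0$ and $\epsilon=1$ shows that $D\oplus S_0^{\oplus d}$ is equivalent to the double of $D$.

Condition (S1) is closed and is preserved by the action $B_j\mapsto\rho^jB_j$ of $(\CC^*)^\Gamma$. Passing to a fixed point in an orbit closure, we may replace the double of $D$ by the double of a sequence $B$ of coordinate subspaces.

We now arrange that $e_p\in B_i$ for all $p\in\Gamma$, working in the order $i=\ell,\ell-1,\dots,1$. Suppose that $e_p\notin B_i$, but $e_p\in B_j$ for all $j>i$. Take an unused copy of $S_i$ from $S(c)$, and include it in $B$ as a point $q$. In the coordinate basis of $B_i$, replace $e_q$ by $\alpha e_q+\beta e_p$, where $[\alpha:\beta]\in\PP^1$.

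Condition (S1) holds throughout this family. Indeed, a product involving the new vector is supported on $\{p,q\}$ and has degree greater than $i$. A product of elements of lower degree which lands in degree $i$ vanishes at both $p$ and $q$. At $[0:1]$, the vector $e_p$ has entered $B_i$, and the copy of $S_i$ has become $S_{i+1}$, or $S_0^{\oplus2}$ if $i=\ell$.

The whole process uses at most $d$ copies of each $S_i$. It ends with a standard system, whose type must be $c+c(D)$.
\end{proof}

The next proposition shows that a \emph{bounded} standard system can absorb arbitrarily many small summands. The ordering in its proof is an elementary case of the Steinitz rearrangement argument.

\begin{prop}\label{P:bootstrap}
For every $s$ there is an integer $M(s)$ with the following property. Let
\[
D=Q^{\oplus M(s)}\oplus D^1\oplus\dots\oplus D^k\oplus E ,
\]
where $|D^i|\leq s$ for all $i$. Suppose that every entry of $v=\sum_ic(D^i)$ is at least $|E|$. Then $D\sim S(c(D))$.
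\end{prop}

\begin{proof}
Let $\Theta$ be the finite set of types of systems of size at most $s$. Put $C=\sum_{\theta\in\Theta}\|\theta\|_\infty$ and $M(s)=C+s$. By Lemma \ref{L:Q}, we may replace $Q^{\oplus M(s)}$ by a standard system $S(c)$ with all $c_j\geq C+s$.

Suppose that $k_\theta$ of the $D^i$ have type $\theta$. Assign to these the times $1/k_\theta,2/k_\theta,\dots,1$, and list all the $D^i$ in order of time. An initial segment of the list which ends at time $x$ contains $xk_\theta$ systems of type $\theta$, up to an error of at most one. Each entry of its total type therefore differs from that of $xv$ by at most $C$, and so is at least $-C$. Lemma \ref{L:absorb} now absorbs the $D^i$ one at a time. This leaves $S(c+v)\oplus E$, and the same lemma absorbs $E$.
\end{proof}

\subsection{From systems to books}

\begin{prop}\label{P:lift}
Let $A$ and $A'$ be book algebras with systems $Q\oplus D$ and $Q\oplus D'$. If $D\sim D'\sim S(c)$ with $c_0>0$, then $X_A\approx X_{A'}$.
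\end{prop}

\begin{proof}
We first determine the book algebras with a given system $F$ on $\Gamma$. We must put $A_j=F_j$ and $A_{n-j}=F_j^\perp$ for $1\leq j\leq\ell$. If $n$ is even, $A_{n/2}$ must be a Lagrangian subspace containing
\[
I(F)=\sum_{0<i<n/2}F_iF_{n/2-i},
\]
which is isotropic by (S2).

Any such choice gives an algebra. To see this, we must check that $\tr(A_iA_jA_k)=0$ when $0\leq i\leq j\leq k$ and $i+j+k=n$. For $i=0$ this holds by construction. Otherwise it follows from (S2) if $k<n/2$, from $I(F)\subseteq A_{n/2}$ if $k=n/2$, and from (S1) if $k>n/2$.

After relabeling, $D$, $D'$ and $S(c)$ lie in one connected component $T$ of the space of systems. It suffices to show that the set $W$ of book algebras with system in $Q\oplus T$ is connected. If $n$ is odd, then $W\cong T$.

Suppose that $n$ is even. Then $|\Gamma|$ is even, because $A$ exists. The two families of Lagrangian subspaces of $\CC^\Gamma$ define an \'etale double cover $\widetilde T\to T$, obtained by taking a square root of $\prod_p\lambda_p$. This cover is connected, since the weight of a summand $S_0$ can be varied freely in $\CC^*$.

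The space $I(Q)$ consists of polynomials of degree at most $n/2-2$. So $\dim I(F)<|\Gamma|/2$ for every $F\in Q\oplus T$. In each of the two families, the Lagrangian subspaces containing $I(F)$ therefore form a nonempty connected set. Thus $W\to\widetilde T$ is proper and surjective with connected fibers, and $W$ is connected.
\end{proof}

\section{Splitting by monodromy}\label{S:splitting}

This section is devoted to the proof of the following proposition. The essential point is that the bound $2^n\delta$ depends neither on $M$ nor on $m$.

\begin{prop}\label{P:split}
Let $H$ be sufficiently ample of degree $\delta$ on a Calabi--Yau variety $X$, and let $M\geq1$. There is an even integer $e$ with the following property. For every even $m>e$ there is a book algebra $\bar A$, with $(X,H^m)\approx X_{\bar A}$, whose system has the form
\[
Q^{\oplus M}\oplus D^1\oplus\dots\oplus D^k\oplus E,\qquad
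|D^i|=2^n\delta,\qquad|E|\leq\delta\bigl(m^n-(m-e)^n\bigr).
\]
\end{prop}

\subsection{The sections}
Choose $x_0,\dots,x_n\in H^0(X,H)$ with no common zero. Choose distinct smooth points $o_1,\dots,o_M$ of $X$ at which $x_0\neq0$. On the open set $x_0\neq0$ we use $x_0$ to regard sections as functions. Let $\mathcal I=\prod_a\mathfrak m_{o_a}^{n+1}$. Take $e$ even and so large that $\mathcal I\otimes H^e$ is globally generated and has no $H^1$. Then the $n$-jets of a section of $H^e$ at the points $o_a$ can be prescribed arbitrarily.

Choose local coordinates $w_1,\dots,w_n$ at each $o_a$. Let $u_1,\dots,u_n$ be general sections of $H^e$ whose $n$-jets at each $o_a$ are $w_1^n,w_2,\dots,w_n$. The curve $C=V(u_2,\dots,u_n)$ is smooth at $o_a$, and it has a formal parameter $w$ there with $u_1|_C=w^n$.

Away from the points $o_a$ there are no base points, so Bertini's theorem applies. For $I\subseteq\{1,\dots,n\}$ it shows that $V_I=V(u_i:i\in I)$ has dimension $n-|I|$ and misses the locus where $x_0$ and all $x_i$ with $i\notin I$ vanish. For $I\neq\{1,\dots,n\}$ the scheme $V_I$ is generically reduced. The finite scheme $V(u_1,\dots,u_n)$ is reduced except at the $o_a$.

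Write $m=e+2N$, and choose general constants $z_{i,b}$ for $1\leq i\leq n$ and $1\leq b\leq N$. For $I$ as above and $\mathbf b=(b_i)_{i\notin I}$, put
\[
Y_{I,\mathbf b}=V_I\cap V(x_i-z_{i,b_i}x_0:i\notin I).
\]
For $I\neq\{1,\dots,n\}$ this is a general fiber of a finite map $V_I\to\PP^{n-|I|}$, so it is reduced. All the $Y_{I,\mathbf b}$ lie in $x_0\neq0$. They are pairwise disjoint: for equal $I$ this is clear, and otherwise a common point would satisfy more general equations on some $V_J$ than $\dim V_J$.

Let $\Lambda=\CC[[\tau,\sigma_{i,b}]]$, with fraction field $K$. Put $\tilde u_1=u_1-\tau^nx_0^e$ and $\tilde u_i=u_i$ for $i>1$. Define sections of $H^m$ over $\Lambda$ by $s_0=x_0^m$ and
\[
s_i=\tilde u_i\prod_{b=1}^N(x_i-z_{i,b}x_0)\bigl(x_i-(z_{i,b}+\sigma_{i,b})x_0\bigr)\qquad(1\leq i\leq n).
\]

\subsection{The residues}
A common zero of $s_1,\dots,s_n$ is a zero of one factor of each $s_i$. All the common zeros are $\Lambda$-points of the open set $x_0\neq0$, and they are of two kinds.

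First, a reduced point of $Y_{I,\mathbf b}$ lifts by Hensel's lemma to $2^{n-|I|}$ points, one for each choice among the twin linear factors. At such a point $p$ the vanishing factors have unit Jacobian. Their twins take the values $\pm\sigma_{i,b_i}$, and all other factors are units by disjointness. So the weight \eqref{E:residue} is
\begin{equation}\label{E:ordinary}
\lambda_p=(\text{unit of }\Lambda)\cdot\prod_{i\notin I}\sigma_{i,b_i}^{-1}.
\end{equation}

Second, near $o_a$ there is a \emph{cluster} of $n$ points $p=(a,\zeta)$, given on $C$ by $w=\zeta\tau$ with $\zeta\in\mu_n$. Since $du_1|_C=nw^{n-1}dw$, we have
\begin{equation}\label{E:cluster}
\lambda_p=(\text{unit of }\Lambda)\cdot\zeta\,\tau^{1-n},
\end{equation}
where the constant term $\kappa_a$ of the unit does not depend on $\zeta$.

Over $K$, the $s_i$ therefore cut out a reduced set $\Gamma$ of $\delta m^n$ rational points. Let $\Gamma_{\mathrm{cl}}$ be the union of the clusters. For $\mathbf b\in\{1,\dots,N\}^n$, let $\Gamma_{\mathbf b}$ be the set of $2^n\delta$ points lying over $Y_{\varnothing,\mathbf b}$. Let $\Gamma'$ consist of the remaining points. Then $|\Gamma'|\leq\delta(m^n-(m-e)^n)$.

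\subsection{The limit}
Formula \eqref{E:residue} defines a book algebra $A$ over $K$. Let $K'$ be the fraction field of $\CC[[\tau^{1/n},\sigma_{i,b}^{1/n}]]$. Units of $\Lambda$ have $n$-th roots in $\Lambda$, so we can choose $\rho_p\in K'$ with $\rho_p^n=\lambda_p$. The subspaces $\rho^jA_j$ define a $K'$-point of the projective scheme of book algebras with all weights equal to $1$.

Choose positive real numbers $\nu(\tau)$ and $\nu(\sigma_{i,b})$, linearly independent over $\QQ$, such that
\begin{equation}\label{E:weights}
\nu(\tau)>n^2\max_{i,b}\nu(\sigma_{i,b}).
\end{equation}
They define a monomial valuation $\nu$ on $K'$ with residue field $\CC$. By the valuative criterion of properness, our $K'$-point has a unique specialization $\bar A$ along $\nu$. Concretely, $\bar A_j$ consists of the reductions of the $\nu$-integral vectors in $\rho^jA_j$.

\begin{lemma}\label{L:limit}
We have $(X,H^m)\approx X_{\bar A}$.
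\end{lemma}

\begin{proof}
Consider the scheme of finite type over $\CC$ which parametrizes $n$ sections of $H^m$ cutting out a reduced finite scheme in $x_0\neq0$, together with a labeling of its points by $\Gamma$ and $n$-th roots of their weights. It maps to the scheme of book algebras, and our $K'$-point lifts to one of its irreducible components. The closure of the image of this component is connected. It contains $\bar A$, and it contains rescalings of algebras to which Proposition \ref{P:cone} applies.
\end{proof}

\begin{lemma}\label{L:monodromy}
For $0<j<n$, the subspace $\bar A_j$ splits along the partition of $\Gamma$ into $\Gamma_{\mathrm{cl}}$, the sets $\Gamma_{\mathbf b}$, and $\Gamma'$.
\end{lemma}

\begin{proof}
The group $G=\mu_n^{1+nN}$ acts on $K'$ over $K$, multiplying $\tau^{1/n}$ and $\sigma_{i,b}^{1/n}$ by its coordinate characters $\chi_\tau$ and $\chi_{i,b}$. It multiplies $\rho_p$ by a character $\chi_p$. By \eqref{E:ordinary} and \eqref{E:cluster}, we have $\chi_p=\prod_{i\notin I}\chi_{i,b_i}^{-1}$ at points of the first kind, and $\chi_p=\chi_\tau$ on $\Gamma_{\mathrm{cl}}$.

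Since $A_j$ is defined over $K$, the conjugate of $\rho^jA_j$ by $\gamma\in G$ is its image under the diagonal matrix $(\chi_p(\gamma)^j)_p$. The group $G$ preserves $\nu$ and acts trivially on the residue field, so conjugate subspaces have the same specialization. Thus $\bar A_j$ is invariant under all these matrices, and it is the sum of its isotypic parts. For $0<j<n$, points in different parts of the partition have different characters $\chi_p^j$.
\end{proof}

\begin{lemma}\label{L:cluster}
The summand of the system of $\bar A$ supported on $\Gamma_{\mathrm{cl}}$ is a rescaling of $Q^{\oplus M}$.
\end{lemma}

\begin{proof}
Fix $a$ and integers $0\leq i<j<n$. Choose $f\in H^0(X,H^e)$ whose restriction to $C$ is congruent modulo $w^n$ to $w^i$ at $o_a$, and to $0$ at the other points $o_{a'}$. The section $fx_0^{jm-e}$ gives the vector $(\rho_p^jf(p))_p\in\rho^jA_j$.

On the cluster at $o_a$, the entries of this vector have valuation
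\[
\Bigl(i-j+\frac jn\Bigr)\nu(\tau)\leq-\frac{\nu(\tau)}n .
\]
On the other clusters they have positive valuation. Outside $\Gamma_{\mathrm{cl}}$ their valuation is at least $-j\max\nu(\sigma_{i',b})$, which exceeds $-\nu(\tau)/n$ by \eqref{E:weights}.

After division by a power of $\tau^{1/n}$, the vector therefore reduces to one supported on the cluster at $o_a$. Its entry at $p=(a,\zeta)$ is $\bar\rho_p^{\,j}\zeta^i$, where $\bar\rho_p$ is the leading coefficient of $\rho_p$. Note that $\bar\rho_p^{\,n}=\kappa_a\zeta$.

These reductions span a subspace of dimension $Mj$ in the summand of $\bar A_j$ on $\Gamma_{\mathrm{cl}}$. The summands of $\bar A_j$ and $\bar A_{n-j}$ are orthogonal and $|\Gamma_{\mathrm{cl}}|=Mn$, so this subspace is the whole summand. Rescaling by $\bar\rho^{-1}$, and then by a constant on each cluster, gives $Q^{\oplus M}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:split}]
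Combine Lemmas \ref{L:limit}, \ref{L:monodromy} and \ref{L:cluster}, and rescale $\bar A$. The $D^i$ are the summands on the sets $\Gamma_{\mathbf b}$, and $E$ is the summand on $\Gamma'$.
\end{proof}

\section{Varieties with two polarizations}\label{S:two}

In this section we construct the variety $Z$ of Theorem \ref{T:main} as a finite cover of $Y=(\PP^1)^n$. Let $\mathcal E$ be the set of vectors in $\{-1,0,1\}^n$ with at least one zero entry. For any $\varepsilon\in\ZZ^n$ put
\[
\varphi_\varepsilon(x)=\prod_{i=1}^n(x_i+\varepsilon_i)+\prod_{i=1}^n(x_i-\varepsilon_i),
\]
and write $\mathbf 1=(1,\dots,1)$.

\begin{lemma}\label{L:cover}
For any $\varepsilon^1,\dots,\varepsilon^r\in\mathcal E$ there are a Calabi--Yau variety $Z$ and a finite flat map $\pi\colon Z\to Y$ such that
\[
\chi(Z,\pi^*\cO(x))=\varphi_{\mathbf 1}(x)+\sum_{k=1}^r\varphi_{\varepsilon^k}(x)\qquad(x\in\ZZ^n).
\]
\end{lemma}

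\begin{proof}
Let $\Gamma=\{o,a_1,b_1,\dots,a_r,b_r,o'\}$. Give $o$ the weight $1$, give $a_k$ and $b_k$ the weight $(-1)^k$, and give $o'$ the weight $(-1)^{r+1}$. Put $\Gamma_k=\{o\}\cup\{a_i,b_i:i<k\}$, and let $f_k$ and $g_k$ be the indicator functions of $\Gamma_k\cup\{a_k\}$ and $\Gamma_k\cup\{b_k\}$.

The functions $1,f_k,g_k$ have trace zero, and $\tr(f_kg_k)=(-1)^{k-1}$. Apart from the pairs $\{f_k,g_k\}$, any two of them have nested supports, so their product is one of the two. It follows that the Gram matrix of $1,f_1,g_1,\dots,f_r,g_r,e_o$ has determinant $\pm1$. In particular, these functions form a basis of $\CC^\Gamma$.

For $\alpha\in\ZZ_{\geq0}^n$, let $J^\alpha\cong\cO(-\alpha)$ be the ideal sheaf of the divisor $\sum_i\alpha_i\,\mathrm{pr}_i^{-1}(\infty)$. Put $J=J^{(2,\dots,2)}\cong\omega_Y$ and
\[
\cA=\cO_Y\cdot1\oplus\bigoplus_{k=1}^r\bigl(J^{\mathbf 1-\varepsilon^k}f_k\oplus J^{\mathbf 1+\varepsilon^k}g_k\bigr)\oplus Je_o\ \subseteq\ \cO_Y\otimes\CC^\Gamma .
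\]
This subsheaf contains $J\otimes\CC^\Gamma$, so our description of the products shows that it is a subalgebra.

The trace maps $\cA$ to $J$, and the pairing $\cA\otimes\cA\to J$ is perfect. Indeed, the first summand pairs perfectly with the last and to zero with all the others, while the middle summands form mutually orthogonal hyperbolic planes. Hence $Z=\Spec_Y\cA$ is Cohen--Macaulay, and $\pi_*\omega_Z=\mathcal Hom(\cA,\omega_Y)\cong\cA$ as $\cA$-modules. So $Z$ is Gorenstein with trivial dualizing sheaf. It is reduced because $\cA\subseteq\cO_Y\otimes\CC^\Gamma$.

Each middle summand has degree $-1$ on some factor of $Y$, so it has no cohomology. Therefore $H^*(\cO_Z)=H^*(\cO_Y)\oplus H^*(\omega_Y)$, and $Z$ is a Calabi--Yau variety. The formula for $\chi$ follows from the decomposition of $\cA$.
\end{proof}

\begin{prop}\label{P:two}
Let $P$ and $P'$ be the Hilbert polynomials of two polarized Calabi--Yau varieties of dimension $n$. There are an integer $q>0$ and a Calabi--Yau variety $Z$ with two ample line bundles whose Hilbert polynomials are $P(qk)$ and $P'(qk)$.
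\end{prop}

\begin{proof}
Let $L$ be the group generated by the monomials $2\prod_{i\in I}x_i$ with $I\neq\varnothing$ and $|I|\equiv n\pmod 2$. We have
\[
\varphi_\varepsilon=2\sum_{|U|\text{ even}}\ \prod_{i\in U}\varepsilon_i\prod_{i\notin U}x_i ,
\]
where $U$ runs over subsets of $\{1,\dots,n\}$. So $\varphi_\varepsilon\in L$ for $\varepsilon\in\mathcal E$. These elements generate $L$: take $\varepsilon$ to be the indicator vector of a proper subset $U$ of even size, and use induction on $|U|$. By sign symmetry we also have $\sum_{\varepsilon\in\mathcal E}\varphi_\varepsilon=|\mathcal E|\varphi_0$, where $\varphi_0=2x_1\cdots x_n$. This relation removes negative coefficients at the cost of copies of $\varphi_0$.

Consequently there is a constant $C$ with the following property. An element of $L$ is a nonnegative integral combination of the $\varphi_\varepsilon$, $\varepsilon\in\mathcal E$, whenever its coefficient of $x_1\cdots x_n$ is at least $C$ times the absolute value of every other coefficient.

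By Serre duality, $P$ and $P'$ only have terms of degree congruent to $n$ modulo $2$. Both have constant term $1+(-1)^n$. Let $p$ and $p'$ be their leading coefficients, and put
\[
h=\bigl(2p'/p,\ 1/2,\ 1,\dots,1\bigr)\in\QQ_{>0}^n .
\]
For $0<j<n$, the squarefree monomials of degree $j$ do not all take the same value at $h$, because $h_2\neq h_3$. So evaluation at $\mathbf 1$ and evaluation at $h$ are independent functionals on their span. Moreover $h_1\cdots h_n=p'/p$. Hence there is a rational combination $F$ of squarefree monomials, of degrees congruent to $n$ modulo $2$ and with top term $px_1\cdots x_n$, such that
\[
F(k\mathbf 1)=P(k),\qquad F(kh)=P'(k).
\]

For sufficiently divisible $a$, the polynomial $F(ax)-\varphi_{\mathbf 1}(x)$ lies in $L$. Its top coefficient is $pa^n-2$, and its other coefficients are $O(a^{n-2})$. So for large such $a$, Lemma \ref{L:cover} gives a Calabi--Yau variety $Z$ with $\chi(Z,\pi^*\cO(x))=F(ax)$. Choose an integer $b>0$ with $bh$ integral. The line bundles $\pi^*\cO(b\mathbf 1)$ and $\pi^*\cO(bh)$ have the required polynomials, with $q=ab$.
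\end{proof}

\section{Connectedness}\label{S:proof}

We now assemble the preceding results, beginning with the polarized statement.

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
After replacing $H$ and $H'$ by the same power, we may assume that both are sufficiently ample. Let $\delta$ be their common degree. Apply Proposition \ref{P:split} to $(X,H)$ with $M=M(2^n\delta)+1$. For all large even $m$ we obtain $(X,H^m)\approx X_{\bar A}$, where $\bar A$ has system $Q\oplus D$ and
\[
D=Q^{\oplus M(2^n\delta)}\oplus D^1\oplus\dots\oplus D^k\oplus E,\qquad|D^i|=2^n\delta,\qquad|E|=O(m^{n-1}).
\]

We claim that every entry of $c(Q\oplus D)$ is at least $\eta m^n$, for some $\eta>0$ and all large even $m$. Let $R$ be the section ring of $H$. It is free over $\CC[x_0,\dots,x_n]$, with $1$ as a member of a basis. The algebra $\bar A$ has the Hilbert function of the quotient of the Veronese ring $R^{(m)}$ by a regular sequence of $n$ elements of degree one. Therefore
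\begin{align*}
h_j:=\dim\bar A_j-\dim\bar A_{j-1}&=\dim\bigl(R/(x_0^m,\dots,x_n^m)\bigr)_{jm}\\
&\geq\#\bigl\{\alpha\in\{0,\dots,m-1\}^{n+1}:\textstyle\sum_i\alpha_i=jm\bigr\}.
\end{align*}
For $1\leq j\leq n$, the hyperplane $\sum_i\alpha_i=j$ meets the interior of the unit cube in $\mathbb R^{n+1}$. So the last number is at least $\eta m^n$. The type of $Q\oplus D$ has entries $c_1=h_1+1$, $c_j=h_j$ for $2\leq j\leq\ell$, and
\[
c_0=\dim\bar A_{n-\ell}-\dim\bar A_\ell\geq h_{\ell+1}.
\]
This proves the claim.

Since $M$ is fixed and $|E|=O(m^{n-1})$, every entry of $\sum_ic(D^i)$ exceeds $|E|$ for large $m$. Proposition \ref{P:bootstrap} then gives $D\sim S(c(D))$, and all entries of $c(D)$ are positive.

The vector $c(D)$ depends only on $m$ and on the Hilbert polynomial of $H$. So the same argument for $(X',H')$, with the same large even $m$, gives a book algebra $\bar A'$ with system $Q\oplus D'$, where $D'\sim S(c(D))$. By Proposition \ref{P:lift},
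\[
(X,H^m)\approx X_{\bar A}\approx X_{\bar A'}\approx(X',H'^m).
\]

It remains to replace this chain by one family. Choose a power of the polarization which is very ample and has no higher cohomology on every fiber of the finitely many families involved. The frame bundles of the direct images then map to one Hilbert scheme. Their images are connected and invariant under projective transformations, so consecutive images meet. They lie in the open subscheme parametrizing Calabi--Yau varieties; triviality of $\omega$ is an open condition here because $H^1(\cO)=0$. The universal family over the connected component of this open subscheme which contains them is the required family.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Choose any ample line bundles $H$ on $X$ and $H'$ on $X'$. Proposition \ref{P:two} gives a Calabi--Yau variety $Z$ with two polarizations, having the Hilbert polynomials of $(X,H^q)$ and $(X',H'^q)$ respectively. Apply part (1) to each of them.
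\end{proof}

\end{document}
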